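\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathsf{R}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Block components of Young permutation modules]{Young modules of multiplicity one and the indecomposable block components of Young permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Young module; block; $p$-Kostka number; symmetric group; Hecke algebra}
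\subjclass[2020]{20C30, 20C08, 20G05}

\begin{document}
\begin{abstract}
Gill classified the indecomposable Young permutation modules of the symmetric groups. We strengthen this by determining, for every Young permutation module and every block, whether the corresponding block component is indecomposable. The result holds in all characteristics, and for all Hecke algebras of type $A$ at roots of unity. We also determine the $p$-Kostka numbers which are equal to one, giving a modular version of a theorem of Berenstein and Zelevinsky.
\end{abstract}
\maketitle

Let $k$ be an algebraically closed field of characteristic $p$, and let $\mS_r$ be the symmetric group of degree $r$. The Young permutation module $M^\lambda$ is a direct sum of Young modules $Y^\mu$, and the multiplicities $[M^\lambda:Y^\mu]$ are the $p$-Kostka numbers. Finding all of them is as hard as finding the decomposition numbers of the Schur algebras. One coarse decomposition is always available, namely $M^\lambda=\bigoplus_B M^\lambda_B$, where $B$ runs over the blocks. The characters of its terms are given by the ordinary Kostka numbers $K_{\nu\lambda}$.

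Gill \cite[Theorem 2]{Gill} determined when $M^\lambda$ is indecomposable, and when it has only one non-zero block component. Giannelli, Lim, O'Donovan and Wildon \cite{GLOW} extended the first of these results to signed Young permutation modules, and Jiang \cite{Jiang} treated exterior powers. These results concern the whole module, which usually splits simply because it meets two blocks. They leave open when the components $M^\lambda_B$ split further. Complete decompositions are known for two-part partitions by Henke \cite{Henke}, and for $(r-2,1,1)$ by Lim and Wang \cite{LimWang}. In this paper we answer the question for all $\lambda$ and all $B$.

There are two main results. The first concerns individual multiplicities. Suppose $\mu\dom\lambda$, and let $0=n_0<\dots<n_t=l(\lambda)$ be all the integers $n\leq l(\lambda)$ with $\mu_1+\dots+\mu_n=\lambda_1+\dots+\lambda_n$. The \emph{$\lambda$-segments} of $\mu$ are the sequences $(\mu_{n_{j-1}+1},\dots,\mu_{n_j})$, with any zero entries retained. A segment has \emph{type I} if it is of the form $(x,y,\dots,y)$ or $(x,\dots,x,y)$; this includes all segments of length at most two. It has \emph{type II} if it is of the form $(x,\dots,x,z,y,\dots,y)$ with $x\geq z\geq y$ and $x-y=p-1$. Berenstein and Zelevinsky (\cite{BZ}, see also \cite[Theorem 3.1]{JV}) proved that
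\begin{equation}\label{eqn:BZ}
K_{\mu\lambda}=1\iff \mu\dom\lambda\text{ and every $\lambda$-segment of $\mu$ has type I.}
\end{equation}
We prove the following modular counterpart.

\begin{thm}\label{thm:one}
Let $p>0$ and $\lambda,\mu\vdash r$.
\begin{enumerate}[(a)]
\item If $\mu$ is $p$-restricted, then $[M^\lambda:Y^\mu]=1$ if, and only if, $\mu\dom\lambda$ and every $\lambda$-segment of $\mu$ has type I or II.
\item In general, write $\mu=\sum_ip^i\mu(i)$ with each $\mu(i)$ $p$-restricted. Then $[M^\lambda:Y^\mu]=1$ if, and only if, there is exactly one expression $\lambda=\sum_ip^i\gamma^{(i)}$ in compositions with $\mu(i)\dom\gamma^{(i)}$, and in this expression every $\gamma^{(i)}$-segment of every $\mu(i)$ has type I or II.
\end{enumerate}
\end{thm}

Part (b) is a finite combinatorial test, of the same kind as Donkin's test \cite[3.6]{DonkinTilting} for a $p$-Kostka number to be non-zero. Theorem \ref{thm:one} is proved in Section \ref{sec:one}. Seitz, and Zalesskii and Suprunenko, classified the restricted simple $\GL_n$-modules in which \emph{every} weight has multiplicity one. The new step is to show that a \emph{single} weight of multiplicity one, lying in the interior of the weight polytope, forces this to happen.

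The rest of the paper applies to the Hecke algebra $\mH_r$ of $\mS_r$ over $k$, with parameter a root of unity $q$, and we allow $p=0$. Let $e\geq2$ be least such that $1+q+\dots+q^{e-1}=0$; we assume that $e$ exists. The symmetric group is the case $q=1$, $e=p$. We keep the notation $M^\lambda,Y^\lambda$ for the $\mH_r$-modules, and write $\bar M^\lambda,\bar Y^\lambda$ when we mean the $k\mS_r$-modules.

In Section \ref{sec:dec} we show that if $B$ has $e$-core $\tau$ and weight $w$, then the row of the decomposition matrix of the $q$-Schur algebra labelled by $\omega=\tau+(ew)$ contains only zeros and ones. Hence $M^\lambda_B$ has at least $K_{\omega\lambda}$ indecomposable summands (Theorem \ref{thm:bound}).

Section \ref{sec:indec} contains the classification. Write $\lambda=\lambda^\circ+e\lambda^\flat$, where $\lambda^\flat_i=\lfloor\lambda_i/e\rfloor$. By Gill's theorem, $\bar M^\alpha$ is indecomposable precisely when $l(\alpha)\leq1$, or $\alpha=(x,y)$ has two parts and one of the following holds:
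\begin{itemize}
\item $p$ is odd, $y=1$ and $p$ divides $x+1$;
\item $p=2$ and $x-y$ is divisible by the least power of $2$ exceeding $y$.
\end{itemize}
Together with (\ref{eqn:BZ}), this makes every condition in the next theorem explicit.

\begin{thm}\label{thm:main}
Let $\lambda\vdash r$.
\begin{enumerate}[(a)]
\item Let $d=r-\lambda_1$, and let $c\in\{0,\dots,e-1\}$ be congruent to $r$ modulo $e$. The principal block component of $M^\lambda$ is indecomposable if, and only if, one of the following holds:
\begin{enumerate}[(i)]
\item $l(\lambda)\leq2$ and $\bar M^{\lambda^\flat}$ is indecomposable;
\item $d\leq\min\{c+1,e-1\}$;
\item $l(\lambda)=3$ and $r\in\{2e-2,2e-1\}$;
\item $l(\lambda)=3$, $\lambda_1\equiv-1\pmod e$ and $d=e$;
\item $l(\lambda)=3$, $\lambda_1\equiv\lambda_2\equiv-1\pmod e$, $\lambda_3=1$ and $\bar M^{\lambda^\flat}$ is indecomposable.
\end{enumerate}
\item Let $B$ be any block of $\mH_r$, with $e$-core $\tau$ and weight $w$, and let $\omega=\tau+(ew)$. If $K_{\omega\lambda}=0$ then $M^\lambda_B=0$, and if $K_{\omega\lambda}\geq2$ then $M^\lambda_B$ is decomposable. Suppose $K_{\omega\lambda}=1$, and let $n$ be the length of the first $\lambda$-segment of $\omega$. Then $M^\lambda_B$ is indecomposable if, and only if, either $w=0$ or
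\[\hat\lambda=(\lambda_1-\tau_n,\dots,\lambda_n-\tau_n)\]
is one of the partitions listed in (a).
\end{enumerate}
\end{thm}

Thus Theorem \ref{thm:main} determines when the direct factor $\End(M^\lambda_B)$ of $\End(M^\lambda)$ is local, whilst Theorem \ref{thm:one} determines the one-dimensional modules for $\End_{k\mS_r}(M^\lambda)$. We also identify each indecomposable component as a Young module, which gives the corresponding column of the decomposition matrix (Remark \ref{rem:label}). Finally, we deduce the extension of Gill's classification to Hecke algebras (Corollary \ref{cor:whole}).

\begin{example}
Take $q=1$.
\begin{enumerate}
\item Let $p=2$ and $l(\lambda)\geq3$. Then $M^\lambda$ is always decomposable. Its principal block component is indecomposable exactly when $\lambda=(2x+1,2y+1,1)$ with $M^{(x,y)}$ indecomposable, and it is then $Y^\lambda$. This includes $(2x+1,2x+1,1)$ for every $x\geq0$.
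\item Let $p=7$, $\tau=(3,1,1,1)$, $w\geq1$ and $\lambda=(7w,2,2,2)$. The only segment of $\omega$ is $(7w+3,1,1,1)$, and $\hat\lambda=(7w-1,1,1,1)$ satisfies (ii). So $M^\lambda_B$ is indecomposable. It is $Y^{(7w,4,1,1)}$.
\end{enumerate}
\end{example}

\section{Background}

We refer to \cite{DonkinBook} and \cite{Mathas} for Hecke algebras and $q$-Schur algebras, and to \cite{Jantzen} for algebraic groups. Compositions may have zero entries, and $l(\lambda)$ is the number of non-zero entries. The module $M^\lambda$, the dominance order and segments are defined for a composition by first sorting it into a partition. The relation $\mu\dom\lambda$ includes the requirement $|\mu|=|\lambda|$. We write $\lambda\bullet\mu$ for concatenation and $\eps_i$ for the $i$th unit vector.

Let $\nabla(\mu)$ and $L(\mu)$ be the costandard and simple modules for the $q$-Schur algebra, and let $d_{\nu\mu}=(\nabla(\nu):L(\mu))$. By \cite[4.4]{DonkinBook},
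\begin{equation}\label{eqn:weight}
[M^\lambda:Y^\mu]=\dim L(\mu)_\lambda\leq K_{\mu\lambda}.
\end{equation}
The weight space may be computed for quantum $\GL_n$ with any $n\geq l(\lambda),l(\mu)$. The projective indecomposable $\mH_r$-modules are the $Y^\sigma$ with $\sigma$ $e$-restricted, that is, with $\sigma_i-\sigma_{i+1}<e$ for all $i$.

Each partition is uniquely of the form $\sigma+e\nu$ with $\sigma$ $e$-restricted and $\nu$ a partition. Steinberg's tensor product theorem \cite[3.2]{DonkinBook} gives Klyachko's formula in the form
\begin{equation}\label{eqn:Kly}
[M^\lambda:Y^{\sigma+e\nu}]=\sum_{\beta+e\alpha=\lambda}[M^\beta:Y^\sigma][\bar M^\alpha:\bar Y^\nu],
\end{equation}
where $\alpha$ and $\beta$ are compositions.

We also need row and column removal. Suppose $\lambda=\lambda'\bullet\lambda''$ and $\mu=\mu'\bullet\mu''$ are partitions of $r$, where $\lambda'$ and $\mu'$ consist of the first $n$ entries and $|\lambda'|=|\mu'|$. If $0\leq t\leq\min\{\lambda_n,\mu_n\}$ then
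\begin{equation}\label{eqn:removal}
[M^\lambda:Y^\mu]=[M^{\lambda'-(t^n)}:Y^{\mu'-(t^n)}][M^{\lambda''}:Y^{\mu''}].
\end{equation}
This comes from (\ref{eqn:weight}) by truncating to a Levi subgroup and tensoring with a power of the determinant; see \cite[4.2]{DonkinBook}, and \cite[\S9]{FHK} for $q=1$.

The residue of the node $(i,j)$ is $j-i$ modulo $e$. Two Young modules for $\mH_r$ lie in the same block exactly when their labels have the same $e$-core, or equivalently the same multiset of residues. Moreover $d_{\nu\mu}=0$ unless $\nu$ and $\mu$ have the same $e$-core \cite[Chapter 5]{Mathas}. In particular, equality holds in (\ref{eqn:weight}) if $\mu$ is an $e$-core. We call $\nu\vdash m$ \emph{principal} if it has the same $e$-core as $(m)$, so that its residues are $0,1,\dots,m-1$.

Define $\ch Y^\mu=\sum_\nu d_{\nu\mu}\chi^\nu$, where the $\chi^\nu$ are the ordinary irreducible characters of $\mS_r$, and extend additively. By unitriangularity, a direct sum of Young modules is determined by its character. By (\ref{eqn:weight}),
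\begin{equation}\label{eqn:char}
\ch M^\lambda_B=\sum_{\nu\in B}K_{\nu\lambda}\chi^\nu .
\end{equation}
Direct sums of Young modules are closed under restriction to $\mH_{r-1}$ and under the induction product. The map $\ch$ commutes with both operations. Indeed it does so on the $M^\lambda$, and these form a basis of the split Grothendieck group.

\section{The $p$-Kostka numbers equal to one}\label{sec:one}

In this section $q=1$ and $p>0$. Let $n\geq2$, let $\sigma=(\sigma_1,\dots,\sigma_n)$ satisfy $0\leq\sigma_i-\sigma_{i+1}<p$ for $i<n$, and let $L$ be the simple $\GL_n$-module $L(\sigma)$. Write $E_{ij}\in\mathfrak{gl}_n$ for the matrix units. We use three known results.

\begin{enumerate}[(A)]
\item $L$ is simple as a $\mathfrak{gl}_n$-module \cite[II.3.15]{Jantzen}. It carries a non-degenerate contravariant form, for which distinct weight spaces are orthogonal and $E_{ij}$ is adjoint to $E_{ji}$ \cite[II.8.17]{Jantzen}.
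\item The set of weights of $L$ is the same as in characteristic zero (Suprunenko \cite{Sup}, see also \cite{Premet}). It consists of the $\delta\in\mathbb Z^n$ with $|\delta|=|\sigma|$ and $\sum_{i\in I}\delta_i\leq\sigma_1+\dots+\sigma_{|I|}$ for all subsets $I$.
\item All weights of $L$ have multiplicity one if, and only if, the restriction of $\sigma$ to $\operatorname{SL}_n$ is $a\varpi_1$, $a\varpi_{n-1}$, $\varpi_i$ or $a\varpi_i+(p-1-a)\varpi_{i+1}$, where $0\leq a<p$ and the $\varpi_i$ are the fundamental weights (\cite{Seitz}, \cite{ZS}; see \cite[Proposition 3.1]{TZ}).
\end{enumerate}

In the next proof we organise the enveloping algebra by means of cycles, as Britten and Lemire \cite{BL} did in their study of complex modules with a one-dimensional weight space.

\begin{prop}\label{prop:interior}
Let $\gamma$ be a dominant weight of $L$ such that $\gamma_1+\dots+\gamma_m<\sigma_1+\dots+\sigma_m$ for $0<m<n$. If $\dim L_\gamma=1$, then every weight of $L$ has multiplicity one.
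\end{prop}
\begin{proof}
Let $v$ span $L_\gamma$, and put $L^{ij}=L_{\gamma+\eps_i-\eps_j}$ for $i\neq j$. By the hypothesis and (B), each $L^{ij}$ is non-zero.

To a monomial $X$ in the $E_{ab}$ we attach the directed graph with an arrow $a\to b$ for each factor $E_{ab}$. Suppose this graph contains a directed cycle or a loop. Modulo shorter monomials we may move the corresponding factors to the right, where their product acts on $v$ as a scalar. By (A) and induction on length, $L$ is therefore spanned by the vectors $Xv$ with $X$ acyclic.

A non-empty acyclic monomial of weight $\beta$ has a vertex $i$ with $\beta_i>0$ at which no arrow ends, and a vertex $j$ with $\beta_j<0$ at which no arrow starts. It then commutes with $E_{ij}$.

Suppose $E_{ji}v\neq0$. By adjointness $E_{ij}:L^{ji}\to L_\gamma$ is non-zero, so $v=E_{ij}u$ for some $u\in L^{ji}$. Hence, for every monomial $X$ of weight $\beta$ which commutes with $E_{ij}$,
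\begin{equation}\label{eqn:key}
Xv=E_{ij}Xu\in E_{ij}L_{\gamma+\beta-\eps_i+\eps_j}.
\end{equation}
Every acyclic monomial of weight $\eps_i-\eps_j$ commutes with $E_{ij}$, so $L^{ij}=kE_{ij}v$. In particular $E_{ij}v\neq0$. Interchanging $i$ and $j$ gives $u\in kE_{ji}v$, so $E_{ij}E_{ji}v$ is a non-zero multiple of $v$.

Write $i\sim j$ if $i=j$ or $E_{ij}v\neq0$. We have shown that $\sim$ is symmetric. To see that it is transitive, let $i\sim j\sim l$ be distinct and suppose $E_{il}v=0$. Since $E_{lj}E_{jl}v\in kv$, the commutation relations give
\[0=E_{il}E_{lj}E_{jl}v=E_{ij}E_{jl}v=E_{jl}E_{ij}v.\]
Now apply $E_{ji}$, which commutes with $E_{jl}$. As $E_{ji}E_{ij}v$ is a non-zero multiple of $v$, we obtain $E_{jl}v=0$, a contradiction.

Let $I$ be an equivalence class. Then $E_{ij}v=0$ for $i\in I$ and $j\notin I$. By (A) and the Poincar\'e--Birkhoff--Witt theorem, every weight $\delta$ of $L$ satisfies $\sum_{i\in I}\delta_i\leq\sum_{i\in I}\gamma_i$. Taking for $\delta$ a suitable permutation of $\sigma$, and using the hypothesis, we find $|I|=n$. Thus (\ref{eqn:key}) and $L^{ij}=kE_{ij}v$ hold for all $i\neq j$.

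Finally, let $\gamma+\beta$ be any weight. By (\ref{eqn:key}) and induction on $\sum_i|\beta_i|$, the space $L_{\gamma+\beta}$ is spanned by vectors
\[E_{i_1j_1}\cdots E_{i_mj_m}v\qquad\text{with }\beta_{i_t}>0>\beta_{j_t}\text{ for all }t.\]
The factors here commute, and $\beta$ determines the multisets $\{i_t\}$ and $\{j_t\}$. If $\beta_i,\beta_{i'}>0>\beta_j,\beta_{j'}$, then (\ref{eqn:key}) gives
\[E_{ij'}E_{i'j}v\in E_{ij}L^{i'j'}=kE_{ij}E_{i'j'}v.\]
So exchanging two of the $j_t$ replaces a spanning vector by a scalar multiple of itself. Hence all the spanning vectors are multiples of any one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $\mu$ be $p$-restricted. We may assume $\mu\dom\lambda$. By (\ref{eqn:weight}) and (\ref{eqn:removal}), $[M^\lambda:Y^\mu]$ is the product of the numbers $\dim L(\sigma)_\gamma$, where $\sigma$ runs over the $\lambda$-segments of $\mu$ and $\gamma$ consists of the corresponding entries of $\lambda$. Segments of length one contribute $1$. For a longer segment, Proposition \ref{prop:interior} shows that the factor is $1$ exactly when $\sigma$ is listed in (C). The case $\varpi_i$ cannot arise, since $\gamma$ is a dominant weight strictly below $\sigma$. The other cases are types I and II. This proves (a).

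Iterating (\ref{eqn:Kly}) gives $[M^\lambda:Y^\mu]=\sum\prod_i[M^{\gamma^{(i)}}:Y^{\mu(i)}]$, summed over all expressions $\lambda=\sum_ip^i\gamma^{(i)}$. By (B), a product is non-zero exactly when $\mu(i)\dom\gamma^{(i)}$ for all $i$. So (b) follows from (a).
\end{proof}

\section{A bound for decomposition numbers}\label{sec:dec}

We return to arbitrary $q$. Let $B$ be a block of $\mH_r$ with $e$-core $\tau$ and weight $w$, and let $\omega=\tau+(ew)$. Every partition in $B$ contains $\tau$, and so is dominated by $\omega$. By (\ref{eqn:char}), $M^\lambda_B\neq0$ if, and only if, $K_{\omega\lambda}\neq0$.

For a fixed residue $i$, let $\R$ and $\I$ be the $i$-restriction and $i$-induction functors. On characters they are the mutually adjoint operators which remove and add a node of residue $i$ in all possible ways. They generate an action of $\mathfrak{sl}_2$, in which $[\R,\I]$ multiplies $\chi^\nu$ by the number of addable $i$-nodes of $\nu$ minus the number of removable $i$-nodes. This number depends only on the $e$-core of $\nu$. There are functors $\R^{(j)}$ and $\I^{(j)}$ such that $\R^j$ and $\I^j$ are the direct sums of $j!$ copies of $\R^{(j)}$ and $\I^{(j)}$ respectively. For these facts see \cite[Chapter 6]{Mathas} and \cite[\S\S4, 7.1, 7.2]{CR}. All these functors preserve direct sums of Young modules.

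The following proof passes between blocks in the manner introduced by Scopes \cite{Scopes}.

\begin{thm}\label{thm:bound}
We have $d_{\omega\mu}\leq1$ for every $\mu$. Consequently $M^\lambda_B$ has at least $K_{\omega\lambda}$ indecomposable summands, counted with multiplicity.
\end{thm}
\begin{proof}
The second statement follows from the first and (\ref{eqn:char}). For the first we use induction on $|\tau|$. If $\tau$ is empty then $\omega=(r)$, and $d_{\omega\mu}\leq K_{\omega\mu}=1$ because $Y^\mu$ is a summand of $M^\mu$.

Otherwise let $(m,\tau_1)$ be the highest removable node of $\tau$, and let $i$ be its residue. Since $\tau$ is a core, $m<e$ and $\tau$ has no addable $i$-node. Let $a\geq1$ be the number of its removable $i$-nodes. Removing them all leaves a core $\tilde\tau$. Put $\tilde\omega=\tilde\tau+(ew)$.

Passing from $\tau$ to $\omega$ does not change the residues at the end of the first row. It creates new addable or removable nodes only if $m\geq2$, and these have residue $\tau_1-1\not\equiv\tau_1-m$. Therefore
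\[\I\chi^\omega=0,\qquad \R^{(a)}\chi^\omega=\chi^{\tilde\omega}.\]

Let $Y$ be a Young module whose character involves $\chi^\omega$. Since $[\R,\I]$ acts as $-a$ on the characters in $B$, the commutation formula for $\mathfrak{sl}_2$ shows that the two sides of
\[\I^{(a)}\R^{(a)}Y\cong Y\oplus\bigoplus_{j=1}^a\binom aj\R^{(j)}\I^{(j)}Y\]
have the same character. They are therefore isomorphic. As $\I\chi^\omega=0$, adjointness shows that no term with $j\geq1$ involves $\chi^\omega$. So exactly one indecomposable summand of $\I^{(a)}\R^{(a)}Y$ involves $\chi^\omega$.

Now write $\R^{(a)}Y=\bigoplus_tZ_t$ with each $Z_t$ a Young module. Since $\langle\ch\I^{(a)}Z_t,\chi^\omega\rangle=\langle\ch Z_t,\chi^{\tilde\omega}\rangle$, exactly one $Z_t$ involves $\chi^{\tilde\omega}$. By induction it does so once. Hence $\langle\ch Y,\chi^\omega\rangle=\sum_t\langle\ch Z_t,\chi^{\tilde\omega}\rangle=1$.
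\end{proof}

\section{The indecomposable block components}\label{sec:indec}

We now prove Theorem \ref{thm:main}. Most of the work concerns the principal block. We treat partitions with at most three parts using Klyachko's formula, and reduce longer partitions to these. Theorem \ref{thm:bound} then transfers the result to every other block. All congruences are modulo $e$.

Let $b(\lambda)$ be the number of indecomposable summands of $M^\lambda$ in the principal block, and let $s(\alpha)$ be the total number of indecomposable summands of $\bar M^\alpha$, both counted with multiplicity. The numbers $r$, $c$ and $d$ are attached to $\lambda$ as in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:summand}
If $\delta\dom\gamma$ are partitions and $\delta_1<e$, then $M^\delta$ is a direct summand of $M^\gamma$.
\end{lemma}
\begin{proof}
We can pass from $\gamma$ to $\delta$ through partitions by raising one node at a time. By transitivity of induction we may assume $\gamma=(x,y)$ and $\delta=(x+1,y-1)$. By (\ref{eqn:Kly}), every summand $Y^\sigma$ of $M^\delta$ has $\sigma$ $e$-restricted. For quantum $\GL_2$ we then have $L(\sigma)=\nabla(\sigma)$, so $Y^\sigma$ occurs exactly once in each of $M^\delta$ and $M^\gamma$.
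\end{proof}

The next lemma is a small case of the quantum analogue of (B), for which see Brundan and Kleshchev \cite{BK}. We include a direct proof.

\begin{lemma}\label{lem:rank2}
If $\sigma$ is $e$-restricted, $\sigma\dom\beta$ and $l(\beta)\leq3$, then $[M^\beta:Y^\sigma]\neq0$.
\end{lemma}
\begin{proof}
View $L(\sigma)$ as a module for the quantised enveloping algebra of $\mathfrak{gl}_3$, with divided powers $E_t^{(m)},F_t^{(m)}$ for $t=1,2$. Let $v$ be a highest weight vector. The Gaussian binomial $\qb xy$ is non-zero if $0\leq y\leq x<e$ or $y=x$.

Put $a_t=\sigma_t-\sigma_{t+1}<e$. We may assume that $\beta$ is a partition, and write $\beta=\sigma-i(\eps_1-\eps_2)-j(\eps_2-\eps_3)$ with $i,j\geq0$. Then $2i\leq a_1+j$ and $2j\leq a_2+i$, so $i+j\leq a_1+a_2$. By symmetry assume $j\leq a_2$. Let $m=\max\{0,i-a_1\}$, so that $m\leq j$. Then
\[E_2^{(m)}E_1^{(i)}E_2^{(j-m)}F_1^{(i)}F_2^{(j)}v=\qb{a_2-m}{j-m}\qb{a_1+m}{i}\qb{a_2}{m}v\neq0.\]
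So $F_1^{(i)}F_2^{(j)}v$ is a non-zero vector of weight $\beta$.
\end{proof}

\begin{lemma}\label{lem:delete}
If $\lambda'$ is obtained from $\lambda$ by deleting some parts, then $b(\lambda)\geq b(\lambda')$.
\end{lemma}
\begin{proof}
We may assume that a single part $t$ is deleted. It is enough to show that, for principal $\nu\vdash m$, the induction product of $Y^\nu$ and $M^{(t)}$ has a non-zero principal block component. By Pieri's rule, we need a principal partition obtained by adding $t$ nodes to $\nu$ in distinct columns. A multiple of $e$ nodes can be added to the first row at the end, so we may assume $t<e$.

The partition $(m)$ has an addable node of residue $m$ and no removable node of that residue. Since $\nu$ has the same core, it too has an addable node of residue $m$. Adding it gives a principal partition of $m+1$. Continuing in this way, we add nodes of residues $m,\dots,m+t-1$ in turn. If two were in the same column, then for some $0\leq j<j'\leq e-2$ the node of residue $m+j'$ would lie directly below that of residue $m+j$. This gives $j'-j\equiv-1$, which is impossible.
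\end{proof}

Define a \emph{term} of $\lambda$ to be a pair $(\sigma,\beta)$, where $\beta$ is a composition with $\beta_i\leq\lambda_i$ and $\beta_i\equiv\lambda_i$ for all $i$, and $\sigma\dom\beta$ is an $e$-restricted principal partition. Since $\sigma+e\nu$ has the same core as $\sigma$, summing (\ref{eqn:Kly}) gives
\begin{equation}\label{eqn:count}
b(\lambda)=\sum_{(\sigma,\beta)}[M^\beta:Y^\sigma]\;s\Bigl(\frac{\lambda-\beta}{e}\Bigr),
\end{equation}
where the sum is over the terms of $\lambda$.

Let $T(m)$ be the partition $(e-1,\dots,e-1,z)$ of $m$ with $0\leq z<e-1$. It is $e$-restricted, and reading its residues row by row shows that it is principal. It dominates every composition of $m$ with entries less than $e$. So $(T(|\lambda^\circ|),\lambda^\circ)$ is a term of $\lambda$, which we call the \emph{leading term}. Its contribution to (\ref{eqn:count}) is non-zero by Lemma \ref{lem:summand}. Keeping only the terms with $\beta=\lambda^\circ$, we obtain
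\begin{equation}\label{eqn:lower}
b(\lambda)\geq b(\lambda^\circ)s(\lambda^\flat)\geq1.
\end{equation}

An $e$-restricted partition $\sigma$ with at most $n$ parts is determined by the sequence $(\sigma_i+n-i)_{1\leq i\leq n}$ modulo $e$. It has core $(c)$ exactly when this sequence is a rearrangement of $(c+n-1,n-2,\dots,1,0)$ modulo $e$. This allows us to list the terms when $n$ is small.

\begin{prop}\label{prop:two}
If $l(\lambda)\leq2$ then $b(\lambda)=s(\lambda^\flat)$. If $\lambda$ has any length and satisfies (ii), then $b(\lambda)=1$.
\end{prop}
\begin{proof}
The $e$-restricted partitions with core $(c)$ and at most two parts are $(c)$ and, if $c\leq e-2$, also $(e-1,c+1)$. They have different sizes, and their parts are less than $e$. So if $l(\lambda)\leq2$ then the leading term is the only term, and its Kostka number is $1$. This proves the first statement.

Suppose (ii) holds, and let $\nu\dom\lambda$ be principal with $\nu\neq(r)$. The nodes of $\nu$ outside the first row have residues $\nu_1,\dots,r-1$. These are among $c-d,\dots,c-1$, and one of them is $-1$. This forces $d=c+1$ and $\nu_1=\lambda_1$. Now $c\leq e-2$, so none of these residues is $-2$, and $\nu$ has no third row. Thus $\nu=(\lambda_1,d)$ and $K_{\nu\lambda}=1$.

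Hence the principal block component of $M^\lambda$ either has character $\chi^{(r)}$, or has the same character as that of $M^{(\lambda_1,d)}$. The latter is indecomposable by the first statement, since $d<e$.
\end{proof}

\begin{prop}\label{prop:three}
Let $l(\lambda)=3$. Then $b(\lambda)=1$ if, and only if, one of (ii)--(v) holds.
\end{prop}
\begin{proof}
Write $\gamma=\lambda^\circ$, $\alpha=\lambda^\flat$ and $c'=\min\{c,e-2\}$. Define
\[\rho=\begin{cases}(e+c,e-1,1)&\text{if }c\leq e-2,\\(2e-2,e,1)&\text{if }c=e-1.\end{cases}\]
This is an $e$-restricted principal partition of $2e+c$, different from $T(2e+c)$. It dominates a composition $(\beta_1,\beta_2,\beta_3)$ of $2e+c$ exactly when $1\leq\beta_i\leq e+c'$ for each $i$.

Suppose $b(\lambda)=1$. By Lemma \ref{lem:rank2} and (\ref{eqn:count}), the leading term is the only term, and $s(\alpha)=1$. By Gill's theorem $\alpha_3=0$, so $\gamma_3=\lambda_3\geq1$. There are three possibilities for $|\gamma|$.

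If $|\gamma|=2e+c$, then all $\gamma_i$ are non-zero and $(\rho,\gamma)$ is a second term. So this case does not occur.

If $|\gamma|=c$, then $\gamma_1,\gamma_2\leq c-1\leq c'$. We must have $\alpha_2=0$, since otherwise $(\rho,\gamma+e\eps_1+e\eps_2)$ is a second term. Hence $d\leq c$, and (ii) holds.

Now let $|\gamma|=e+c$. At most one $\gamma_i$ is zero. If $\gamma_i=0$ then $\alpha_i>0$, and $(\rho,\gamma+e\eps_i)$ is a second term. So all $\gamma_i$ are non-zero. Considering the same pair again, we see that
\begin{equation}\label{eqn:big}
\alpha_i>0\implies\gamma_i>c'.
\end{equation}
If $c\leq e-3$, then $(e-2,c+1,1)$ is $e$-restricted and principal, so it cannot dominate $\gamma$. Hence some entry of $\gamma$ is $e-1$. The other two have sum $c+1$, so each is at most $c'$. By (\ref{eqn:big}) they are $\lambda_2$ and $\lambda_3$. Thus $d=c+1$, and (ii) holds.

If $c\geq e-2$, then (\ref{eqn:big}) says that $\gamma_i=e-1$ whenever $\alpha_i>0$. If $\alpha=0$ we have (iii). If $l(\alpha)=1$ then $d=c+1$, and we have (ii) or (iv). If $l(\alpha)=2$ then $\gamma=(e-1,e-1,1)$, and we have (v).

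For the converse, Proposition \ref{prop:two} deals with (ii), which includes the case $\lambda_1\geq e$ of (iii). In the remaining cases we have $c\geq e-2$, $|\gamma|=e+c$ and $s(\alpha)=1$, and $\gamma_i=e-1$ whenever $\alpha_i>0$. Two entries of $(c+2,1,0)$ are congruent, so there are only three $e$-restricted partitions with core $(c)$ and at most three parts. They are
\[(c),\qquad T(e+c)=(e-1,e-1,c+2-e),\qquad\rho.\]
In a term $(\sigma,\beta)$ with $\beta\neq\gamma$, some entry of $\beta$ would be at least $2e-1$. None of these three partitions dominates such a $\beta$. So the leading term is the only term. Its Kostka number is $1$ by (\ref{eqn:BZ}), and hence $b(\lambda)=1$.
\end{proof}

\begin{prop}\label{prop:four}
If $l(\lambda)\geq4$ and $b(\lambda)=1$, then (ii) holds.
\end{prop}
\begin{proof}
\emph{Case 1: $\lambda_1<e$.} Condition (ii) holds if $r<e$, or if $\lambda_1=e-1$ and $r\leq2e-2$. We show that $b(\lambda)\geq2$ in all other cases. If $r\leq 2e-1$, put
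\[\delta=\begin{cases}(e-2,r-e+1,1)&\text{if }e\leq r\leq2e-3,\\(e-2,e-2,1,1)&\text{if }r=2e-2,\\(e-1,e-2,1,1)&\text{if }r=2e-1.\end{cases}\]
In the first two lines $\lambda_1\leq e-2$. Since also $l(\lambda)\geq4$, in each line $\delta$ is a partition dominating $\lambda$. Its residues show that it is principal, and $\delta\neq T(r)$. By Lemma \ref{lem:summand}, both $Y^\delta$ and $Y^{T(r)}$ are summands of $M^\lambda$.

Suppose $r\geq2e$. If $e\geq3$, then $T(r)$ begins with $(e-1,e-1,z)$ for some $z\geq2$. Lemmas \ref{lem:summand} and \ref{lem:delete} and Proposition \ref{prop:three} give
\[b(\lambda)\geq b(T(r))\geq b(e-1,e-1,z)\geq2.\]
If $e=2$, then $\lambda=(1^r)$ and $b(\lambda)\geq b(1^4)$. This is at least $2$, since $M^{(1^4)}\cong\mH_4$ has the principal summands $Y^{(1^4)}$ and $Y^{(2,1,1)}$.

\emph{Case 2: $\lambda_1\geq e$ and $\lambda_1\not\equiv-1$.} We show by induction on $l(\lambda)\geq3$ that $b(\lambda)=1$ implies $d\leq c$. For three parts this follows from Proposition \ref{prop:three}, since $d=c+1$ would give $\lambda_1\equiv-1$. In general $b(\lambda_1,\lambda_2,\lambda_3)=1$ by Lemma \ref{lem:delete}, so $\lambda_2+\lambda_3<e$. Let $\lambda'$ be obtained by replacing $\lambda_2$ and $\lambda_3$ by their sum. By Lemma \ref{lem:summand} and transitivity of induction, $M^{\lambda'}$ is a summand of $M^\lambda$. So $b(\lambda')=1$. Since $\lambda'$ has the same $\lambda_1$, $c$ and $d$ as $\lambda$, the claim follows.

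\emph{Case 3: $\lambda_1\geq e$ and $\lambda_1\equiv-1$.} Again $b(\lambda_1,\lambda_2,\lambda_3)=1$. By Proposition \ref{prop:three}, $\lambda_3<e$, and either $\lambda_2<e$ or $\lambda_2\equiv-1$. So $\lambda^\circ$ has at least four non-zero entries, and $\lambda^\circ_1=e-1$. By (\ref{eqn:lower}) we have $b(\lambda^\circ)=1$, and Case 1 gives $\sum_{i\geq2}\lambda^\circ_i\leq e-1$. This excludes $\lambda_2\equiv-1$. Hence $\lambda_2<e$ and $d\leq e-1$. Since $\lambda_1\equiv-1$, we conclude that $d=c+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is the combination of Propositions \ref{prop:two}, \ref{prop:three} and \ref{prop:four}. In part (b), the cases $K_{\omega\lambda}\neq1$ were settled in Section \ref{sec:dec}. Suppose $K_{\omega\lambda}=1$. If $w=0$ then $\ch M^\lambda_B=\chi^\omega$, so $M^\lambda_B$ is indecomposable.

Let $w>0$. By (\ref{eqn:BZ}) the segment $(\omega_1,\dots,\omega_n)$ has type I. As $\omega_1>\omega_2$, it follows that $\omega_i=\tau_n$ for $2\leq i\leq n$. So subtracting $\tau_n$ from each entry of this segment leaves a one-part partition. Also $\lambda_n\geq\omega_n\geq\tau_n$, so $\hat\lambda$ is a partition. Let $\lambda''$ and $\tau''$ be obtained from $\lambda$ and $\tau$ by deleting the first $n$ rows. Then $\tau''$ is an $e$-core, and (\ref{eqn:BZ}) gives $[M^{\lambda''}:Y^{\tau''}]=K_{\tau''\lambda''}=1$.

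Suppose that $\mu\in B$ and $\mu\dom\lambda$. Then $\mu$ contains $\tau$, and has at most $|\lambda''|=|\tau''|$ nodes below row $n$. Therefore
\begin{equation}\label{eqn:mu}
\mu=\bigl(\hat\mu+(\tau_n^{\,n})\bigr)\bullet\tau''
\end{equation}
for a partition $\hat\mu$ of $|\hat\lambda|$ with at most $n$ parts. Conversely, any such $\hat\mu$ defines a partition $\mu$. Comparing its residues with those of $\omega$ shows that $\mu\in B$ exactly when $\hat\mu$ is principal. By (\ref{eqn:removal}), $[M^\lambda:Y^\mu]=[M^{\hat\lambda}:Y^{\hat\mu}]$. Hence $M^\lambda_B$ has exactly $b(\hat\lambda)$ indecomposable summands, and (b) follows from (a).
\end{proof}

\begin{remark}\label{rem:label}
Suppose $M^\lambda_B$ is indecomposable and $w>0$. The leading term of $\hat\lambda$ shows that $M^\lambda_B\cong Y^\mu$, where $\mu$ is given by (\ref{eqn:mu}) with $\hat\mu=T(|\hat\lambda^\circ|)+e\hat\lambda^\flat$. By (\ref{eqn:char}), $d_{\nu\mu}=K_{\nu\lambda}$ for every $\nu\in B$.
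\end{remark}

We conclude by returning to the whole permutation module.

\begin{cor}\label{cor:whole}
The $\mH_r$-module $M^\lambda$ is indecomposable if, and only if, one of the following holds:
\begin{itemize}
\item $\lambda=(r)$;
\item $e$ divides $r$ and $\lambda=(r-1,1)$;
\item $e=2$, $r$ is even, $l(\lambda)=2$ and $\bar M^{\lambda^\flat}$ is indecomposable.
\end{itemize}
\end{cor}
\begin{proof}
The module $M^\lambda$ is indecomposable exactly when $b(\lambda)=1$ and every $\nu\dom\lambda$ is principal. Suppose this holds and $\lambda\neq(r)$. Then $(r-1,1)$ is principal, which means that $c=0$. No partition in Theorem \ref{thm:main}(a) has $c=0$ and more than two parts, so $l(\lambda)=2$. If $\lambda_2\geq2$ then $(r-2,2)$ is principal, so $\{-1,0\}\equiv\{-2,-1\}$ and $e=2$.

Conversely, in the three listed cases every $\nu\dom\lambda$ is principal. In the third case this is because the only $2$-core of even size with at most two parts is empty. Proposition \ref{prop:two} now completes both directions.
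\end{proof}

When $e=2$ and $p$ is odd, Corollary \ref{cor:whole} gives two families which do not occur for symmetric groups in odd characteristic: $(r-2,2)$ with $2p$ dividing $r$, and $(r-3,3)$ with $2p$ dividing $r-2$.

\end{document}
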